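# A polyhedral three-sphere without closed characteristics

Claude

*Autonomous unpublished manuscript*

**Abstract.** We construct a polyhedral 3-sphere in $\mathbb R^4$ whose characteristic foliation has no closed leaf, and a volume-preserving piecewise linear foliation by non-closed curves on every closed 3-manifold. The Hamiltonian and volume-preserving Seifert conjectures are thus false in the piecewise linear category.

Mathematics Subject Classification: Primary 37C27 (periodic orbits of flows); Secondary 37E30 (surface homeomorphisms), 57R30 (foliations).

**CONTENTS**

0. Introduction
1. Piecewise linear area-preserving maps
2. A self-similar model
3. An aperiodic map of the cylinder
4. Hypersurfaces and foliations without closed leaves

References

## 0. Introduction

The search for closed orbits is one of the oldest themes of dynamics. Seifert [Se] asked in 1950 whether every nonsingular vector field on $S^3$ has one.

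The known counterexamples rely on Wilson's plugs [W]. A plug is a local modification of a flow which traps some orbits and sends the others back to their original course. Schweitzer [Sc] built an aperiodic plug of class $C^1$ from Denjoy's circle diffeomorphisms, and Harrison [Ha] reached class $C^2$. K. Kuperberg [KuK] obtained a $C^\infty$ example by inserting a plug into itself. With G. Kuperberg [KK], she then gave real-analytic and piecewise linear (PL) versions. These plugs do not preserve volume.

G. Kuperberg [KuG] found a volume-preserving counterexample of class $C^1$. In the same paper he studied the PL counterpart of volume-preserving flows, the *measured PL foliations*. These are oriented foliations by curves, defined by PL charts whose transverse coordinate changes preserve area. He proved that every closed 3-manifold has such a foliation with finitely many closed leaves. The aperiodic case is missing from the table of known examples in [KK] and, to our knowledge, has remained open.

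The Hamiltonian version of the question concerns the characteristics of a compact hypersurface in a symplectic vector space. Ginzburg and Herman gave counterexamples in dimension at least six (see [Gi]), and Ginzburg and Gürel [GG] gave one of class $C^2$ in $\mathbb R^4$. Very recently, González-Prieto, Miranda, Peralta-Salas and Ramos [GMPR] constructed a $C^\infty$ sphere in $\mathbb R^4$ without closed characteristics, and announced a real-analytic one. This also settles the smooth volume-preserving problem.

The constructions in [KuG], [GG] and [GMPR] involve infinitely many independent modifications, at smaller and smaller scales, whereas a PL object has finitely many pieces. Approximation does not help, because aperiodicity is not an open condition. Nor is there a PL Denjoy example on the circle [He]. We show that the PL conjectures are nevertheless false.

Give $\mathbb R^4$ the form $\omega=dx\wedge dy+dt\wedge dp$. A *polyhedral hypersurface* is a PL submanifold of dimension 3. On each facet, the kernel of $\omega$ is a constant direction. (For the resulting dynamics on convex polytopes, see [CH].) We call the hypersurface *regular* if it is covered by PL charts $(x,y,t)$ in which $\omega$ reads $dx\wedge dy$. The kernel directions then fit together into a measured PL foliation, whose leaves are the *characteristics*.

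**Theorem.**

*(i) There is a regular polyhedral hypersurface in $\mathbb R^4$, PL homeomorphic to $S^3$, which has no closed characteristic.*

*(ii) Every closed 3-manifold carries a measured PL foliation without closed leaves.*

The main step is to construct a PL area-preserving map of the cylinder which translates upwards outside a rectangle, has a bounded orbit, and has no periodic point. A smooth statement of this kind is Proposition 3.3 of [GMPR]. Our map is obtained differently: near its bounded orbits it is an exact fixed point of a renormalization, so that any periodic orbit would produce a shorter one. The use of self-reference goes back to [KuK]. Here it rests on the fact that the germ of a PL map at a vertex is unchanged by magnification. We place finitely many vertices so that, at each renormalization, the edges issuing from them rebuild the nonlinearity that magnification has erased.

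The paper is organized as follows. In Section 1 we show that a product of shears can be written, on a large disc, as a product of homogeneous PL maps with prescribed distant centers. Section 2 describes a self-similar model, which is not PL. In Section 3 we construct the PL map of the cylinder. Section 4 turns it into a polyhedral plug and proves the Theorem.

## 1. Piecewise linear area-preserving maps

### 1.1 Shears and crossings

Let $\mathcal G$ be the group of homeomorphisms of $\mathbb R^2$ which preserve $dx\wedge dy$ and are affine on each piece of a finite decomposition into (possibly unbounded) polygons. Products of maps are read from right to left. We denote by $D(R)$ the closed disc of center $0$ and radius $R$, and we put
$$\|h\|_A=\sup_{z\in A}|h(z)-z| .$$
Rectangles have sides parallel to the axes. The vector field of a Hamiltonian $H$ is $\xi_H=(-H_y,H_x)$.

For a unit vector $\theta$, the *$\theta$-coordinates* are the direct orthonormal coordinates with origin $0$ and first basis vector $\theta$. Given a compactly supported PL function $\psi$, the *shear* of direction $\theta$ and profile $\psi$ is the map $(x,y)\mapsto(x+\psi(y),y)$ in these coordinates.

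A *crossing* is a commutator $\Phi^{-1}\Psi^{-1}\Phi\Psi$ of two shears
$$\Phi(x,y)=(x,y+\varphi(x)),\qquad \Psi(x,y)=(x+\psi(y),y).$$
Let $\varphi,\psi$ be supported in compact intervals $J,J'$. The *frame* of the crossing is the rectangle $J\times J'$, enlarged on each side by $\sup|\varphi|+\sup|\psi|$. Outside the frame we have $\Phi\Psi=\Psi\Phi$, so the crossing is the identity there. For an open set $\Omega$, let $\mathcal N(\Omega)$ be the group generated by the crossings with frame in $\Omega$.

### 1.2 Approximation of Hamiltonian flows

Approximating a flow by commutators is classical. We need a version which is exact on some rectangles.

**Lemma.** *Let $H_t$, $0\le t\le1$, be a smooth Hamiltonian with compact support in $\Omega$. Let $(P_i)$ be a finite, possibly empty, family of disjoint compact rectangles in $\Omega$, and let $v_i$ be vectors. Assume that $\xi_{H_t}(z)=v_i$ in a neighborhood of $\{(z,t):z\in P_i+tv_i\}$. Then the time-one map is a uniform limit of elements of $\mathcal N(\Omega)$ which are equal to $z\mapsto z+v_i$ on each $P_i$.*

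*Proof.* Divide $[0,1]$ into short intervals and freeze the Hamiltonian at the beginning of each. It is then enough to treat an autonomous $H$ over a time interval during which each $P_i$ stays in the interior of a compact rectangle $P_i'\subset\Omega$, where the $P_i'$ are disjoint and $H$ is an affine function $\ell_i$ near $P_i'$.

Let $\chi_i$ be a product of a function of $x$ and a function of $y$, equal to $1$ near $P_i'$ and supported in a slightly larger rectangle. Then $\chi_i\ell_i$ is a sum of two products $\varphi(x)\psi(y)$. The function $H-\sum\chi_i\ell_i$ vanishes near the $P_i'$. By a partition of unity and polynomial approximation, it is a $C^2$ limit of finite sums of such products, supported in rectangles of $\Omega$ which miss the $P_i'$.

We may thus assume that $H=\sum_j\varphi_j(x)\psi_j(y)$, and that for each $i,j$ one of the following holds:

- the rectangle supporting $\varphi_j\psi_j$ misses $P_i'$;
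- on $P_i'$, one of the two factors is constant and the other is affine.

Let $k_j(s)$ be the commutator formed as in 1.1 with the smooth profiles $s\varphi_j$, $s\psi_j$. A direct computation gives, uniformly in $z$,
$$k_j(s)(z)=z+s^2\xi_{\varphi_j\psi_j}(z)+O(s^3).$$
In both cases above, the remainder is zero for small $s$ on any compact subset of $\operatorname{int}P_i'$. Take $ls^2$ equal to the length of the time interval, and let $l\to\infty$. By the convergence of Euler's scheme, $(\prod_jk_j(s))^l$ tends uniformly to the required map. For large $l$ it is the required translation on each $P_i$, and all the frames lie in $\Omega$.

Finally, fix $l$ and replace the profiles by their PL interpolants on a fine subdivision containing the endpoints of the sides of all the rectangles involved. The product changes arbitrarily little, and it does not change on the $P_i$. ∎

### 1.3 Conical maps

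An element of $\mathcal G$ is *conical with apex $c$* if it commutes with the homotheties of center $c$ and positive ratio. We write $\operatorname{cone}(c,A)$ for the union of the half-lines issuing from $c$ which meet $A$.

Fix $R>0$. Let $b_\pm$ be the symmetric tent function with support $\pm[3R,4R]$ and integral $1$. For a PL function $\psi$ supported in $[-3R,3R]$, put
$$\psi^\sharp=\psi-\Big(\int_0^\infty\psi\Big)b_+-\Big(\int_{-\infty}^0\psi\Big)b_- .$$
This is linear in $\psi$. If $\psi$ is supported in $[-R,R]$, then $\sup|\psi^\sharp|\le2\sup|\psi|$.

For $c\ne0$ we put $\delta=1/|c|$ and use the $\theta$-coordinates with $\theta=-c/|c|$, so that $c=(-1/\delta,0)$.

**Lemma.** *Let $\psi$ vary in a compact subset of a finite-dimensional space of PL functions supported in $[-3R,3R]$. For large $|c|$ there is a conical map $T=T(\psi,c)$ with apex $c$ and the following properties.*

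1. *$T$ is supported in $\operatorname{cone}(c,D(4R))$, and $|T(z)-z|\le C(1+|z|/|c|)$, with $C$ independent of $\psi$ and $c$.*
2. *If $|c|\to\infty$, $-c/|c|\to\theta_\infty$ and $\psi\to\psi_\infty$, then $T$ tends locally uniformly to the shear of direction $\theta_\infty$ and profile $\psi_\infty^\sharp$.*
3. *In $D(2R)$, $T$ is locally affine off the lines joining $c$ to the points $(0,u)$, where $u\in(-5R/2,5R/2)$ is a break point of $\psi$. If $\psi(u)=a+bu$ on this interval, then on $D(2R)$*
$$T(x,y)=\Big((1+\delta a)x+a+by,\ \frac y{1+\delta a}\Big).\tag{1}$$

*Proof.* Put
$$\tilde\psi=\psi+t_+b_++t_-b_-,\qquad r=1+\delta\tilde\psi,\qquad\gamma(u)=\int_0^ur^{-2}.$$
We determine $t_\pm$ by the conditions $\gamma(\pm4R)=\pm4R$, that is,
$$\int_0^{\pm4R}\tilde\psi\,(2+\delta\tilde\psi)\,r^{-2}=0 .$$
At $\delta=0$ these equations give $\tilde\psi=\psi^\sharp$. By the implicit function theorem, they have for small $\delta$ a solution with $\tilde\psi=\psi^\sharp+O(\delta)$.

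Let $w=1+\delta x$. Where $w\le0$, let $T$ be the identity. Where $w>0$, put $u=y/w$ and
$$T(x,y)=\big(x+w\tilde\psi(u),\ w\,r(u)\gamma(u)\big).$$
In the coordinates $(w,u)$ this is $(w,u)\mapsto(w\,r(u),\gamma(u))$. Hence $T$ is a homeomorphism, it commutes with the homotheties of center $c$, and it is the identity for $|u|\ge4R$. It preserves $dx\wedge dy=\delta^{-1}w\,dw\wedge du$ because $r^2\gamma'=1$.

On an interval where $r$ is affine, $(r\gamma)''=2r'\gamma'+r\gamma''=0$. So $T$ is affine on the corresponding sector, and $T\in\mathcal G$.

We have $T(z)-z=w\,(\tilde\psi(u),\,r(u)\gamma(u)-u)$, and $r(u)\gamma(u)-u=O(\delta)$ uniformly in $u$. This gives properties 1 and 2. For small $\delta$ we have $|u|<5R/2$ on $D(2R)$. When $\psi(u)=a+bu$ in this range, $r(u)\gamma(u)=u/(1+\delta a)$, which gives (1). ∎

### 1.4 Factorization with prescribed apexes

In the next statement, the number of factors is fixed before the apexes are chosen.

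**Proposition.** *Let $\theta_1,\theta_2,\theta_3$ be pairwise non-parallel unit vectors, and let $g\in\mathcal N(\mathbb R^2)$. There is a constant $C_0$ such that, for every large enough $R$, one can find $a_1,\dots,a_N\in\{1,2,3\}$ and a constant $C_1$ with the following property.*

*Let $c_j=c_j(m)$, $1\le j\le N$, be sequences of points such that $|c_j|\to\infty$ and $-c_j/|c_j|\to\theta_{a_j}$ as $m\to\infty$. For large $m$ there are conical maps $h_j$ with apex $c_j$ such that, with $G=h_N\cdots h_1$:*

*(a) $h_j$ is supported in $\operatorname{cone}(c_j,D(4R))$, and $|h_j(z)-z|\le C_1(1+|z|/|c_j|)$;*

*(b) $G=g$ on $D(R)$;*

*(c) $\limsup_{m\to\infty}\|G\|_A\le C_0$ for every bounded set $A$.*

*Proof.* **Step 1.** We first write $g$ as a product of shears of directions $\theta_1,\theta_2$. It suffices to do this for a crossing $k$. Let $\Lambda\in SL(2,\mathbb R)$ send the coordinate axes to $\mathbb R\theta_1$ and $\mathbb R\theta_2$. Then $k'=\Lambda k\Lambda^{-1}$ is such a product. The matrix $\Lambda$ is a product of linear transvections along $\theta_1$ and $\theta_2$. Cutting off their profiles far away, we obtain a product of shears $\tilde\Lambda$ which equals $\Lambda$ on the support of $k$. Then $k=\tilde\Lambda^{-1}k'\tilde\Lambda$.

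Let $C_0$ be twice the sum of the sup norms of the profiles in this expression of $g$. Take $R\ge2C_0$ so large that all the profiles are supported in $(-R,R)$.

**Step 2.** Each profile is a finite sum $\psi=\sum\psi_i$, where $\psi_i$ is a nonzero multiple of a tent function with support $[-3R,3R]$ and peak in $(-R,R)$. Shears of the same direction compose by adding their profiles. We may therefore replace the shear of profile $\psi$ by the $l$-th power of the product of the shears of profiles $\psi_i/l$.

For large $l$ this gives $g=T_q\cdots T_1$, where each profile is a multiple of a tent function and each partial product $T_i\cdots T_1$ moves points by less than $R/2$. Let $T_i^\sharp$ be obtained from $T_i$ by applying $\sharp$ to its profile. By the linearity of $\sharp$,
$$\|T_q^\sharp\cdots T_1^\sharp\|_{\mathbb R^2}\le C_0.\tag{2}$$

**Step 3.** Let $L_m$ be area-preserving affine maps tending to the identity. We claim that, on $D(7R/4)$ and for large $m$, $L_m$ is a product of three maps $T(\psi,c)$ whose profiles tend to $0$, with any prescribed sequences of apexes of types $1,2,3$.

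Use profiles equal to $a+bu$ on $[-5R/2,5R/2]$ and decreasing affinely to $0$ at $\pm3R$. The product of three maps (1) depends smoothly on the six coefficients, the three directions and the three numbers $\delta$, including at $\delta=0$. It is the identity when the coefficients vanish.

At that point, for $\delta=0$ and directions $\theta_i$, consider the derivative with respect to the coefficients. Its image contains the translations along the $\theta_i$ and the infinitesimal transvections along the $\theta_i$. These span the Lie algebra of the area-preserving affine group. The claim follows from the implicit function theorem.

**Step 4.** Let $T$ be one of the $T_i$, with direction $\theta_a$ and profile $\psi$. Let $T'_m=T(\psi,c(m))$, where $c(m)$ is a sequence of type $a$. On $D(2R)$, both $T$ and $T_m'$ have exactly two affine pieces, and those of $T_m'$ converge to those of $T$.

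An area-preserving affine map which fixes a line pointwise is a transvection. We can therefore write, on $D(2R)$,
$$T=A\,\Sigma_\lambda,\qquad T_m'=A_m\Sigma_{\lambda_m},\qquad\text{where }\ \Sigma_\lambda(z)=z\pm\max(\lambda(z),0)\,\xi_\lambda .$$
Here the sign is the same in both formulas, $A_m\to A$ are area-preserving affine maps, and $\lambda_m\to\lambda$ are nonconstant affine functions.

Choose area-preserving affine maps $L_m\to\mathrm{id}$ with $\lambda_m\circ L_m=\lambda$. Then $L_m^{-1}\Sigma_{\lambda_m}L_m=\Sigma_\lambda$. Hence, on $D(3R/2)$,
$$T=L_m'\,T_m'\,L_m,\qquad L_m'=AL_m^{-1}A_m^{-1}\to\mathrm{id}.$$
By Step 3, we obtain a product of seven conical maps, of types $1,2,3,a,1,2,3$, which agrees with $T$ at every point $z$ such that $z$ and $Tz$ lie in $D(3R/2)$. By the Lemma in 1.3, this product tends locally uniformly to $T^\sharp$.

Do this for each $T_i$, so that $N=7q$. Then (a) comes from the Lemma in 1.3, (b) from the bound on the partial products in Step 2, and (c) from (2). ∎

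### 1.5 Piecewise linear Hamiltonian isotopies

A *PL Hamiltonian isotopy* is a PL homeomorphism $(z,t)\mapsto(Z_tz,t)$, with each $Z_t$ preserving the area form, together with a continuous PL function $H(z,t)$ such that $\partial_tZ_t=\xi_{H_t}\circ Z_t$ almost everywhere. The usual rules hold simplex by simplex:

- $Z_tZ_t'$ has Hamiltonian $H_t+H_t'\circ Z_t^{-1}$;
- $Z_t^{-1}$ has Hamiltonian $-H_t\circ Z_t$;
- $\iota Z_t\iota^{-1}$ has Hamiltonian $\lambda H_t\circ\iota^{-1}$, if $\iota$ is a PL embedding with constant Jacobian $\lambda>0$.

Consider the isotopies such that $Z_t$ and $H_t$ are supported in a fixed compact subset of $\Omega$, $Z_0=\mathrm{id}$, and $H_t=0$ for $t\notin[0,1]$. Their time-one maps form a group, denoted by $\mathcal H(\Omega)$.

**Lemma.** *One has $\mathcal N(\Omega)\subset\mathcal H(\Omega)$.*

*Proof.* Consider a crossing as in 1.1. Let $a_0(t,y)$ be the median of the three numbers $-\mu(t)$, $\psi(y)$, $\mu(t)$, where $\mu(t)=\sup|\psi|\cdot\max(0,3t-1)$. Put $a(t,y)=a_0(t+\kappa y,y)$.

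For small generic $\kappa$, the PL function $a$ has no edge on a line $t=\text{const}$. It vanishes for $t\le0$, equals $\psi$ for $t\ge1$, and satisfies $|a|\le|\psi|$. The condition on the edges ensures that $F_t(y)=-\int_0^y\partial_ta$ is a continuous PL function of $(t,y)$. It is a Hamiltonian for $\Psi_t(x,y)=(x+a(t,y),y)$.

The isotopy $\Phi^{-1}\Psi_t^{-1}\Phi\Psi_t$ is supported in the frame, and its Hamiltonian is
$$F_t\circ\Phi^{-1}\Psi_t\Phi-F_t\circ\Phi .$$
Outside the frame, this equals $F_t(y)-F_t(y+\varphi(x))=0$. ∎

## 2. A self-similar model

### 2.1 Combinatorial data

Let $\rho=10^{-4}$. For a map $h$ of the plane, put $h^{(k)}(z)=\rho^kh(\rho^{-k}z)$.

Let $\mathbb A=\mathbb R^2/\mathbb Z(20,0)$. The translations
$$\tau z=z+(10,10),\qquad\tau'z=z+(-10,10)$$
induce the same map $\tau$ of $\mathbb A$. From now on,
$$B=[-4,14]\times[-11,1],\qquad\Omega=(-\tfrac92,\tfrac{29}2)\times(-12,2).$$
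We have $B\subset D(18)$ and $\overline\Omega\subset\operatorname{int}D(19)$. Since $\Omega$ embeds in $\mathbb A$, we also regard its subsets, and the homeomorphisms supported in it, as living in $\mathbb A$.

For $i\in\{0,\dots,5,*\}$, define numbers $s_i$ and vectors $v_i=(v_i^x,v_i^y)$ by the following table.

| $i$ | $5$ | $*$ | $0,1,2,3$ | $4$ |
|---|---|---|---|---|
| $s_i$ | $0$ | $7-20\rho$ | $7+i$ | $11$ |
| $v_i$ | $(-3-10\rho,\,-10+10\rho)$ | $(-10+20\rho,\,-10)$ | $(-9,-10)$ | $(-1,-10)$ |

Put $S_iz=(s_i,0)+\rho z$. Thus $S_5z=\rho z$ and $S_*(z+(20,0))=S_0z$. For $z\in\mathbb R^2$ we have, in $\mathbb A$,
$$\begin{aligned}\tau(S_iz+v_i)&=S_{i+1}z\qquad(0\le i\le4),\\ \tau(S_5z+v_5)&=S_0\tau'z,\\ \tau(S_*z+v_*)&=S_0z.\end{aligned}\tag{3}$$

Let $J_i=s_i+\rho[-4,14]$ for $i\ne*$, and $J_*=s_*+\rho[6,14]$. Put $Q_i=J_i\times[-20\rho,20\rho]$. For $t=0$ and $t=1$, the intervals $J_i(t)=J_i+tv_i^x$ are disjoint, lie in $(-7/2,13)$, and come in the order $5,*,0,1,2,3,4$. The same therefore holds for all $t\in[0,1]$.

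### 2.2 The model map

**Lemma.** *There is a smooth Hamiltonian $H_t$, with compact support in $\operatorname{int}B$, such that:*

- *$\xi_{H_t}=v_i$ on $Q_i(t)=J_i(t)\times\{|y+10t|\le20\rho\}$;*
- *$\partial_xH_t\ge-10$, with equality exactly on the $Q_i(t)$ with $i\ne5$.*

*Proof.* Put $\eta=y+10t$. Let $n_i\in\{1,\dots,7\}$ be the rank of $J_i$ from the left, and let
$$\ell_i=n_i+(v_i^y+10)x-v_i^x\eta .$$
For $|x|\le14$ and $|\eta|\le30\rho$ we have $|\ell_i-n_i|<1/10$.

Define $W=\ell_i$ for $x\in J_i(t)$, and $W=10x$ for $x\notin(-7/2,13)$. On each remaining gap, let $\ell$ and $\ell'$ be the affine functions used on its left and on its right. When $|\eta|\le30\rho$ we have $\ell<\ell'$ on the gap; for the two extreme gaps, this is because $x\le0$ on the first and $x\ge10$ on the last.

On the gap, put $W=(1-\kappa)\ell+\kappa\ell'$. Here $\kappa$ is a fixed smooth function of the affine coordinate of the gap, going from $0$ to $1$, flat at both ends, and with positive derivative in between. Then $W$ is smooth. For $|\eta|\le30\rho$ we have $W_x\ge0$, with equality exactly when $x\in J_i(t)$ for some $i\ne5$.

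Let $\chi:\mathbb R\to[0,1]$ be smooth, supported in $[-30\rho,30\rho]$, and equal to $1$ exactly on $[-20\rho,20\rho]$. Take $H_t=\chi(\eta)(W-10x)$. Then
$$\partial_xH_t+10=\chi W_x+10(1-\chi),$$
and both assertions follow. ∎

Let $g_0$ be the time-one map. It is the translation by $v_i$ on $Q_i$ for $i\ne5$, and the translation by $v_5$ on $\rho B$. It lowers every point by at most $10$, with equality exactly on $\bigcup_{i\ne5}Q_i$.

The map $g_0^{(k)}$ is supported in $\rho^kB$ and is a translation on $\rho^{k+1}B$. It follows that $g_0g_0^{(1)}\cdots g_0^{(n)}$ is a translation on $\rho^{n+1}B$. Composing it on the right with a homeomorphism supported in $\rho^{n+1}B$ therefore changes it by at most $\rho^{n+1}\operatorname{diam}B$. Hence the uniform limit
$$X_0=\lim_{n\to\infty}g_0g_0^{(1)}\cdots g_0^{(n)}$$
exists. It is a homeomorphism supported in $B$, and $X_0=g_0X_0^{(1)}$. The same observation gives the following.

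**Remark.** Given $\varepsilon>0$, there is $n_0$ such that $|gg^{(1)}\cdots g^{(n)}-X_0|<\varepsilon$ for all $n\ge n_0$ and all homeomorphisms $g$ which are supported in $B$ and close enough to $g_0$.

The model map is $f_0=\tau X_0:\mathbb A\to\mathbb A$.

### 2.3 Bounded orbits of the model

An orbit is called *bounded* if it is bounded in both directions of time. Let $K$ be the union of the bounded orbits of $f_0$.

**Proposition.** *The set $K$ is a nonempty compact subset of $\bigcup J_i\times\{0\}$. With $K^+=K\cap\{x>5\}$, it is the union of the sets*
$$K_i=S_iK\quad(0\le i\le5),\qquad K_*=S_*K^+ .$$
*Every orbit in $K$ meets $K_0$ at intervals of $6$ or $7$ iterates.*

*Proof.* Let $\Delta(z)=y(f_0z)-y(z)$. Outside $\rho B$ we have $X_0=g_0$, so $\Delta\ge0$ there. For $z\in B$ we have $X_0(\rho z)=\rho X_0z+v_5$, which gives $\Delta(\rho z)=\rho\Delta(z)$. Thus $\Delta\ge0$ everywhere, and its zero set $\mathcal Z\subset B$ is compact and satisfies
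$$\mathcal Z=\rho\mathcal Z\cup\bigcup_{i\ne5}Q_i .$$
Call an orbit, or an orbit segment, *flat* if it lies in $\mathcal Z$.

Let $z\in\mathcal Z$ and $w=\tau'X_0z$. By (3), $S_0z,\dots,S_5z$ is a flat segment, and the next point is $S_0w$. Suppose that $z'=f_0z$ also lies in $\mathcal Z$. The abscissa of $w$ is in $[-14,4]$, so there are two cases:

- $z'=w$, and then $S_0w=S_0z'$;
- $z'=w+(20,0)$ has abscissa at least $6$, and then $S_0w=S_*z'\in Q_*$ is followed by $S_0z'$.

A flat segment with $l$ points thus yields one with at least $6l$ points. By compactness there is a complete flat orbit. Likewise, each complete flat orbit yields another.

Conversely, a complete flat orbit passes through $Q_0,\dots,Q_4,\rho\mathcal Z$ in this order, then possibly through $Q_*$, and returns to $Q_0$. Let $\rho z_k$, $k\in\mathbb Z$, be its successive visits to $\rho\mathcal Z$. By (3), $z_{k+1}=f_0z_k$. So every complete flat orbit arises from another one in the above way.

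The union $K'$ of the complete flat orbits therefore has the stated decomposition and return times. In particular $\max_{K'}|y|\le\rho\max_{K'}|y|$, so $y=0$ on $K'$.

Finally, $y$ is monotone along any bounded orbit. Its $\alpha$- and $\omega$-limit sets thus consist of flat orbits, and lie in $\{y=0\}$. Hence $y$ vanishes along the orbit, which is flat. This shows that $K=K'$. ∎

**Corollary.** *Let $Z$ be a homeomorphism supported in $\Omega$. If $Z$ is uniformly close enough to $X_0$, all the bounded orbits of $\tau Z$ lie in a prescribed neighborhood of $K$.*

*Proof.* Points with $y\ge2$ escape in the future, and points with $y\le-2$ escape in the past. So the bounded orbits lie in a fixed compact set. Any limit of such orbits, as $Z\to X_0$, is a bounded orbit of $f_0$. ∎

## 3. An aperiodic map of the cylinder

### 3.1 Statement of the result

**Theorem.** *There exists $Z\in\mathcal H(\Omega)$ such that the PL area-preserving homeomorphism $f=\tau Z$ of $\mathbb A$ has a bounded orbit and no periodic point.*

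### 3.2 Reduction to a functional equation

**3.2.1** We will deduce the Theorem from the following statement.

**Proposition.** *There is $r_0\in(0,1/10)$ with the following property. Let $U$ and $U^+$ be the open $r_0$-neighborhoods of $K$ and $K^+$. For every $\varepsilon>0$ there are $Z\in\mathcal H(\Omega)$ and $Y_0,\dots,Y_5\in\mathcal G$ such that:*

*(i) $|Z-X_0|<\varepsilon$ everywhere, and $\|Y_i\|_{D(20)}<\varepsilon$ for $0\le i\le4$;*

*(ii) the map $X=Y_5\cdots Y_0$ coincides with $Z$ on $U$;*

*(iii) $X(S_*z)=S_*z+v_*$ for $z\in U^+$;*

*(iv) for $z\in U$, the points $z_0=z$, $z_{i+1}=Y_iz_i$ satisfy*
$$X(S_iz_i)=S_iz_{i+1}+v_i\qquad(0\le i\le5).$$

**3.2.2** Let us prove the Theorem in 3.1, assuming the Proposition. Take $\varepsilon<r_0/5$. Then the points $S_*z$ in (iii) and $S_iz_i$ in (iv) lie within $2\rho r_0$ of $K$, hence in $U$.

Let $z\in U$ and $w=\tau'Zz$. From (ii), (iv) and (3) we get
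$$f^i(S_0z)=S_iz_i\quad(0\le i\le5),\qquad f^6(S_0z)=S_0w .$$
The abscissa of $w$ lies in $(-29/2,9/2)$. The following conditions are therefore equivalent:

- $f(z)\in U$;
- $w\in U$ or $w+(20,0)\in U^+$;
- $S_0w$ is at distance less than $\rho r_0$ from $K$.

When they hold, $S_0w$ is either $S_0f(z)$ or $S_*f(z)$. Using (iii) in the second case, we obtain
$$S_0f(z)\in\{f^6(S_0z),\,f^7(S_0z)\},\tag{4}$$
and the intermediate iterates lie in $U$.

An orbit segment with $l$ points in $U$ thus yields one with at least $6l$ points in $U$. By compactness, $f$ has a complete orbit in $\overline U$.

Now take $\varepsilon$ so small that every bounded orbit of $f$ stays at distance less than $\rho r_0$ from $K$ and meets the neighborhood $S_0U$ of $K_0$. This is possible by the Proposition and the Corollary in 2.3.

Suppose that $\mathcal O$ is a periodic orbit of least period, and let $\mathcal O'=U\cap S_0^{-1}\mathcal O$. This set is nonempty. The third condition above holds for each $z\in\mathcal O'$, so $f(\mathcal O')\subset\mathcal O'$ by (4). But $\mathcal O'$ has fewer points than $\mathcal O$, since $\mathcal O$ also passes near $K_1$. This is a contradiction. ∎

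The rest of Section 3 is the proof of the Proposition.

### 3.3 Construction of the maps $Y_i$

**3.3.1 Choices which do not depend on $\varepsilon$.** Fix compact rectangles $P_i\subset S_iB\cap\operatorname{int}Q_i$ such that
$$K_i\subset\operatorname{int}P_i,\qquad \rho X_0K\subset\operatorname{int}P_5 .$$
Let $e=(0,-10)$. The Lemma in 1.2 provides two maps $\beta,\phi\in\mathcal N(\operatorname{int}B)$ as follows.

- The map $\beta$ is the translation by $e$ on $P_0$ and $P_4$, and the identity on the other $P_i$. A suitable Hamiltonian exists because the $J_i$ are disjoint.
- The map $\phi$ satisfies $K\subset\phi(\operatorname{int}P_*)$. For $\phi^{-1}$, take $(x_*,0)\in K_*$ and approximate a long-time map of the Hamiltonian $(x-x_*)y$, cut off outside a neighborhood of $[-1,12]\times\{0\}$.

Choose $r_0$ so small that $U\subset\phi(P_*)$, that $P_i$ contains the $2\rho r_0$-neighborhood of $K_i$, and that $\rho X_0\overline U\subset\operatorname{int}P_5$.

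Put
$$o^-=S_0(0)+e=(7,-10),\qquad o^+=S_4(0)+e=(11,-10).$$
For $a=1,2,3$, let $q_a$ be the image under $S_a$ of the fixed point of $S_1$, and let $\theta_a^\pm$ be the unit vector pointing from $q_a$ to $o^\pm$. For each sign, these three vectors are pairwise non-parallel. Each makes an angle less than $\pi/6$ with the vertical.

**3.3.2 The map $g$ and the integer $n$.** Let $\varepsilon>0$ be given; we may assume it is small. By the Lemma in 1.2 and the Remark in 2.2, there is $g\in\mathcal N(\operatorname{int}B)$, equal to the translation by $v_i$ on each $P_i$, such that for all large $n$
$$\hat X=gg^{(1)}\cdots g^{(n)}\quad\text{satisfies}\quad|\hat X-X_0|<\varepsilon/2.\tag{5}$$

Write $g=g^+g^-$, with $g^-=\beta$ and $g^+=g\beta^{-1}$. Apply the Proposition in 1.4 to $g^\pm$ and the directions $\theta_a^\pm$. Let $C_0$ be the larger of the two constants obtained.

Next take $R=20\rho^{-n}$, with $n$ so large that (5) holds, that the Proposition applies, and that $C_0\rho^n<1/2$. A further smallness condition on $C_0\rho^n$, depending only on $\varepsilon$, $X_0$ and $\phi$, will appear in 3.5.1.

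We obtain types $a_1,\dots,a_{N^-}$ for $g^-$, types $a_{N^-+1},\dots,a_N$ for $g^+$, and a common constant $C_1$. We give an index $j$ the sign $-$ if $j\le N^-$, and the sign $+$ otherwise.

All these data are now fixed. The last parameter is an integer $m$, which will tend to infinity.

**3.3.3 The apexes.** For $1\le j\le N$, consider the following word in the letters $1,2,3,5$, where exponents denote repetition:
$$w_j=1^{N-j}\,2^j\,5^m\,a_j\,1^m .$$
Let $\mathcal W$ be the set of all shifts of the bi-infinite periodic sequences $\cdots w_jw_jw_j\cdots$, and let $\sigma$ be the left shift. The blocks $5^m$ determine the phase of a sequence, and the $N$ letters before such a block determine $j$. So $\mathcal W$ has $N(N+2m+1)$ elements.

The future of $\alpha=(\alpha_k)\in\mathcal W$ defines a point
$$c(\alpha)=\lim_{k\to\infty}S_{\alpha_0}S_{\alpha_1}\cdots S_{\alpha_k}(0).$$
It satisfies $c(\alpha)=S_{\alpha_0}c(\sigma\alpha)$, and it lies within $12\rho$ of $(s_{\alpha_0},0)$.

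The past defines a total order on $\mathcal W$, namely the lexicographic order of the sequences $(\alpha_{-1},\alpha_{-2},\dots)$. For each letter $i$,
$$\sigma:\{\alpha_0=i\}\to\{\alpha_{-1}=i\}\ \text{ is an increasing bijection.}\tag{6}$$

Let $\alpha^j$ be the shift of the $j$-th periodic sequence in which the position $0$ comes just after a block $5^m$. Then $\alpha^1<\dots<\alpha^N$, and $c(\alpha^j)\to q_{a_j}$ as $m\to\infty$. The sequences with $\alpha_{-1}=5$ are the $\sigma^{-k}\alpha^j$ with $0\le k<m$. Those with $\alpha_0=5$ are the $\sigma^{-k}\alpha^j$ with $0<k\le m$.

**3.3.4 The conical maps.** Put $A^\pm z=o^\pm+\rho^{m+1}z$ and $c_j=(A^\pm)^{-1}c(\alpha^j)$, where $\pm$ is the sign of $j$. Then
$$|c_j|\ge10\rho^{-m-1},\qquad -c_j/|c_j|\to\theta^\pm_{a_j}.$$
The Proposition in 1.4 gives conical maps $h_j$ with apex $c_j$. Their products
$$G^-=h_{N^-}\cdots h_1,\qquad G^+=h_N\cdots h_{N^-+1}$$
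are equal to $g^-$ and $g^+$ on $D(R)$.

If $\alpha$ is a shift of $\alpha^j$, let $h_\alpha$ be the conjugate of $h_j$ by the translation taking $c_j$ to $c(\alpha)$. As $h_j$ is conical, any homothety of positive ratio taking $c_j$ to $c(\alpha)$ gives the same conjugate. Therefore
$$h_\alpha=S_{\alpha_0}\,h_{\sigma\alpha}\,S_{\alpha_0}^{-1},\qquad h_{\alpha^j}=A^\pm h_j(A^\pm)^{-1}.\tag{7}$$

For $\mathcal S\subset\mathcal W$, let $[\mathcal S]$ be the product of the $h_\alpha$, $\alpha\in\mathcal S$, in which smaller sequences act first. Put
$$V=[\{\alpha^1,\dots,\alpha^N\}],\qquad E=G^+VG^- .$$
By (6) and (7),
$$V^{(k)}=[\{\sigma^{-k}\alpha^1,\dots,\sigma^{-k}\alpha^N\}]\qquad(0\le k\le m).$$
We now define
$$\begin{aligned}Y_0&=(G^-)^{(m)},\\ Y_i&=[\{\alpha_{-1}=i\}]\qquad(i=1,2,3),\\ Y_4&=(G^+)^{(m)},\\ Y_5&=E\,E^{(1)}\cdots E^{(m-1)},\end{aligned}$$
and $X=Y_5\cdots Y_0$. These are finite products of conical maps, so they belong to $\mathcal G$.

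### 3.4 Supports and displacements

For $0\le i\le5$, let $D_i=S_iD(40)$. We have $P_i\subset D_i$ and $P_*\subset D_0$.

**Lemma 1.** *For large $m$:*

*(a) $h_\alpha$ is the identity on $D_i$ unless $\alpha_0=i$;*

*(b) $(G^\pm)^{(k)}$ is the identity on $D_i$ for $i\ne5$ and $1\le k\le m$;*

*(c) $h_{\alpha^j}$ is the identity on $D_4+e$ if $j$ has sign $-$, and on $D_0+e$ if $j$ has sign $+$.*

*Proof.* Call a line *steep* if its angle with the vertical is at most $\pi/4$. The numbers $s_0,\dots,s_5$ are at least $1$ apart. Hence a steep line which passes within $80\rho$ of $(s_i,0)$ misses $D_{i'}$ for $i'\ne i$.

As $m\to\infty$, the cone supporting $h_j$ has aperture tending to $0$ and axis direction tending to $\theta_{a_j}^\pm$. So for large $m$, this cone and its images under homotheties and translations consist of steep half-lines.

For $h_\alpha$, the half-lines issue from $c(\alpha)$, which proves (a). For $h_{\alpha^j}$, they pass within $4R\rho^{m+1}$ of $o^\pm$, which proves (c).

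If $k>n$, the half-lines supporting $h_j^{(k)}$ meet $D(4R\rho^k)\subset D(80\rho)$, which proves (b) in this case. If $1\le k\le n$, then $(G^\pm)^{(k)}$ coincides on $D(20)$ with $(g^\pm)^{(k)}$, which is supported in $\rho B$. ∎

**Lemma 2.** *Let $X'=\hat X^{-1}X$. As $m\to\infty$:*

*(a) $\sum_{\alpha\in\mathcal W}\|h_\alpha\|_{D(40)}\to0$;*

*(b) for large $m$, $\|(G^\pm)^{(k)}\|_{D(20)}\le2NC_1\rho^k$ for all $0\le k\le m$;*

*(c) $\limsup\|X'\|_{D(19)}\le C_0\rho^n$.*

*Proof.* On the circle $|z-c_j|=|c_j|$ we have $|h_j(z)-z|\le3C_1$. By homogeneity,
$$|h_\alpha(z)-z|\le3C_1\,\frac{|z-c(\alpha)|}{|c_j|}\le C_1\rho^m|z-c(\alpha)|.$$
Since $\mathcal W$ has $O(m)$ elements, this gives (a).

Each $h_j$ moves the points of $D(10\rho^{-m-1})$ by at most $2C_1$. For large $m$, it follows that $G^\pm$ moves the points of $D(20\rho^{-m})$ by at most $2NC_1$. This gives (b).

For (c), write $X=E\,E^{(1)}\cdots E^{(n)}X''$. The factors of $X''$ are the $(G^\pm)^{(k)}$ with $n<k\le m$ and some of the $h_\alpha$, each occurring once. For fixed $k$, part (c) of the Proposition in 1.4 gives
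$$\limsup_{m\to\infty}\|(G^\pm)^{(k)}\|_{D(20)}\le C_0\rho^k .$$
By (a), (b) and dominated convergence, the sum of the displacements on $D(20)$ of the factors of $X''$ has upper limit at most
$$2C_0\sum_{k>n}\rho^k\le C_0\rho^n<\tfrac12 .$$
The successive images of a point of $D(19)$ therefore stay in $D(39/2)$, and $\limsup\|X''\|_{D(19)}\le C_0\rho^n$.

For $k\le n$ we have $(G^\pm)^{(k)}=(g^\pm)^{(k)}$ on $D(20)$, and $(g^\pm)^{(k)}$ is supported in $B\subset D(18)$. By (a), $E^{(k)}\to g^{(k)}$ uniformly on compact subsets of $\operatorname{int}D(20)$. Hence $\hat X^{-1}E\,E^{(1)}\cdots E^{(n)}$ tends to the identity on such sets, and (c) follows. ∎

### 3.5 Proof of the Proposition in 3.2.1

**3.5.1 Properties (i), (ii) and (iii).** By Lemma 1, all the factors of $X$ which act before the last one, $E$, are the identity on $D_0$. So is $V$. On $P_*$ we also have $G^-=\beta=\mathrm{id}$ and $G^+=g$. Hence
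$$X=g=\hat X\quad\text{on }P_* .$$
This proves (iii), and shows that $X'$ is the identity on $P_*$.

The support of $X$ is not bounded. We cut it off with a commutator, setting
$$Z=X\,\phi X'^{-1}\phi^{-1}=\hat X\,(X'\phi X'^{-1})\,\phi^{-1}.$$
The first expression shows that $Z=X$ on $\phi(P_*)\supset U$, which is (ii).

In the second expression, $X'\phi X'^{-1}$ belongs to $\mathcal H(X'(\operatorname{int}B))$, and it tends uniformly to $\phi$ when $\|X'\|_{D(19)}\to0$. The maps $\hat X$ and $\phi$ belong to $\mathcal N(\operatorname{int}B)\subset\mathcal H(\Omega)$. By (5) and the uniform continuity of $X_0$, we thus have $Z\in\mathcal H(\Omega)$ and $|Z-X_0|<\varepsilon$ as soon as $\|X'\|_{D(19)}$ is below a threshold which depends only on $\varepsilon$, $X_0$ and $\phi$.

The remaining condition on $n$ is that $C_0\rho^n$ be below this threshold. The first half of (i) then holds for large $m$, by Lemma 2(c). The second half follows from Lemma 2(a) and (b).

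**3.5.2 Property (iv).** Let $z\in U$. By Lemma 2, for large $m$ the points $z_0,\dots,z_5$ lie within $2r_0$ of $K$. So do the intermediate points obtained by applying the conical factors of $Y_1,Y_2,Y_3$ one at a time. The images of all these points under $S_i$ lie in $P_i$.

Moreover, $z_6=Xz=Zz$ is within $\varepsilon$ of $X_0z$. As $\varepsilon$ is small, $\rho z_6\in P_5$.

We follow the point $S_iz_i$ through the factors of $X$.

*The cases $i=0$ and $i=4$.* By Lemma 1, only the last factor $E=G^+VG^-$ acts. Take $i=0$. First, $G^-=\beta$ sends $S_0z_0$ to $o^-+\rho z_0$. Next, by (7),
$$V=A^+G^+(A^+)^{-1}\cdot A^-G^-(A^-)^{-1}.$$
The right-hand factor sends $o^-+\rho z_0$ to
$$o^-+\rho\,(G^-)^{(m)}z_0=S_0z_1+e,$$
and the left-hand factor fixes this point by Lemma 1(c). Finally, $G^+=g\beta^{-1}$ sends it to $S_0z_1+v_0$.

For $i=4$, the right-hand factor fixes $o^++\rho z_4$, and the left-hand factor sends it to $S_4z_5+e$. We conclude in the same way.

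*The cases $i=1,2,3$.* By Lemma 1, the maps $Y_0$, $Y_4$ and $E^{(k)}$, $1\le k<m$, are the identity on $D_i$. On $P_i$, the map $G^-$ is the identity and $G^+$ is the translation by $v_i$.

It remains to apply $VY_3Y_2Y_1$. Among its factors, only the $h_\alpha$ with $\alpha_0=i$ act. Every such $\alpha$ occurs exactly once, and they occur in increasing order. By (6) and (7), their product is $S_iY_iS_i^{-1}$. Hence $X(S_iz_i)=S_iz_{i+1}+v_i$.

*The case $i=5$.* By Lemma 2, the point $\rho z_5$ stays in $D_5$ while we apply $Y_0$ and the factors of $Y_3Y_2Y_1$. Among the latter, only those with $\alpha_0=5$ act. Since they also have $\alpha_{-1}\ne5$, they correspond to the sequences $\sigma^{-m}\alpha^j$, and their product is $V^{(m)}$. Thus $Y_4\cdots Y_0$ acts on $\rho z_5$ as
$$(G^+)^{(m)}\,V^{(m)}\,(G^-)^{(m)}=E^{(m)} .$$
As $E^{(1)}\cdots E^{(m)}=Y_5^{(1)}$, we obtain
$$X(\rho z_5)=E\,E^{(1)}\cdots E^{(m)}(\rho z_5)=E(\rho z_6).$$
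On $P_5$, the maps $G^-$ and $V$ are the identity, and $G^+$ is the translation by $v_5$. So $X(S_5z_5)=S_5z_6+v_5$.

This proves the Proposition in 3.2.1, and hence the Theorem in 3.1. ∎

## 4. Hypersurfaces and foliations without closed leaves

### 4.1 Regular hypersurfaces

A PL change of charts which preserves $dx\wedge dy$ also preserves its kernel. It therefore sends vertical lines to vertical lines, and it preserves the transverse area. This defines the characteristic foliation of a regular hypersurface. Every segment which lies in a closed facet and is parallel to the kernel of $\omega$ on that facet is contained in a leaf. Regularity and the leaves are preserved by PL homeomorphisms which multiply $\omega$ by a positive constant.

Let $H$ generate a PL Hamiltonian isotopy $Z_t$. The map
$$(z,t)\mapsto(Z_tz,\,t,\,H_t(Z_tz))$$
pulls $\omega$ back to $dx\wedge dy$. So the graph $p=H$ is regular, and its characteristics are the trajectories of the isotopy.

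We will use two results of G. Kuperberg.

**(K1)** [KuG, Theorem 3]. *On a compact connected PL surface, two piecewise constant area measures with the same total mass are related by a PL homeomorphism.* The homeomorphism constructed there is a product of maps supported in pairs of adjacent triangles, so it is isotopic to the identity.

**(K2)** [KuG, Theorem 2 and Section 3]. *Every closed 3-manifold has a measured PL foliation with finitely many closed leaves.*

### 4.2 The plug

We combine Wilson's mirror image [W] with Schweitzer's immersion of a punctured torus [Sc]. The simultaneous change of an angle and of the energy in Step 2 has a smooth counterpart in [GMPR].

**Proposition.** *There is a regular hypersurface $\Pi\subset\mathbb R^4$ with the following properties.*

*(i) It is the image of the hyperplane $\{p=0\}$ under a PL embedding which is the identity outside a compact set.*

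*(ii) It has no closed leaf.*

*(iii) A leaf which comes from $t=-\infty$ along a line $\{(z,t,0):t\in\mathbb R\}$ either goes to $t=+\infty$ along the same line, or is eventually trapped in a compact set. The second case occurs for some $z$.*

*Proof.* **Step 1.** We first make the Hamiltonian small. Let $\mathbb T=\mathbb A/\tau$. The $\tau$-orbit of $(15,-5)$ misses $\overline\Omega$. Removing from $\mathbb T$ two small concentric open squares around the image of this point, we get punctured tori $F_1\subset\operatorname{int}F$ which contain the projection of $\Omega$. Let $\tilde F\subset\mathbb A$ be the preimage of $F$.

By (K1), there is a PL homeomorphism $F\to F_1$, homotopic in $\mathbb T$ to the inclusion, with constant Jacobian $\lambda\in(0,1)$. It has a lift $\iota:\tilde F\to\tilde F$ which commutes with $\tau$ and moves points by a bounded amount.

Let $Z$ be as in 3.1. For $k\ge1$, let $Z'=\iota^kZ\iota^{-k}$, extended by the identity. The map $f'=\tau Z'$ is conjugate on $\iota^k\tilde F$ to the restriction of $f$ to $\tilde F$, and it equals $\tau$ elsewhere. Since $f=\tau$ off $\tilde F$, the map $f'$ has a bounded orbit and no periodic point.

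By 1.5, $Z'$ is generated by a PL Hamiltonian $H$ with $|H|\le C\lambda^k$. Its support lies over $F_1$, in the region $|y|\le Ck$, $0\le t\le1$. Here $C$ does not depend on $k$.

**Step 2.** The map
$$\pi:\mathbb A\times\mathbb R^2\to\mathbb T\times\mathbb R^2,\qquad\pi(x,y,t,p)=\big(x+p,\ y,\ k^{-2}(t+y),\ k^2p\big)$$
is an affine symplectic covering. Its deck group is generated by $(z,t,p)\mapsto(\tau z,t-10,p)$. Extend $H$ from $\{0\le t\le10\}$ to a function invariant under this group. Its graph projects to a regular hypersurface $\Pi_1$, and the return map of the characteristics to the image of $\mathbb A\times\{(0,0)\}$ is $f'$. So $\Pi_1$ has a bounded leaf and no closed leaf.

Given $\delta>0$, take $k$ large. The bounds of Step 1 show that $\Pi_1$ coincides with $\{p=0\}$ outside a compact subset of $\operatorname{int}F\times(-\delta,\delta)^2$. The parametrization of the graph gives a PL homeomorphism from $\{p=0\}$ onto $\Pi_1$ which is the identity outside this compact set.

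Some leaf issuing from $\mathbb T\times\{(-\delta,0)\}$ never reaches $\mathbb T\times\{(\delta,0)\}$. Otherwise, by compactness of $\mathbb T$, the union of these leaves would be open and closed in the connected manifold $\Pi_1$, and no leaf would be bounded.

**Step 3.** Translate the modification so that it is centered at $t=-2\delta$. Then add its image under the symplectic involution $(z,t,p)\mapsto(z,-t,-p)$. Let $\Pi_2$ be the resulting hypersurface.

The slice $t=0$ is crossed in one direction only, so $\Pi_2$ has no closed leaf. A leaf which crosses the first half retraces its path in the second half, and leaves above the point of $\mathbb T$ where it entered. Some leaf entering over $\operatorname{int}F$ is trapped.

**Step 4.** It remains to transport $\Pi_2$ to $\mathbb R^4$. Let $N_1$ and $N_2$ be the closed $1/10$-neighborhoods, for the sup norm, of the boundaries of the squares $[0,2]^2$ and $[1,3]^2$. These annuli overlap in two small squares, centered at $(1,2)$ and $(2,1)$. Gluing them along the first square only, we get a punctured torus $F'$.

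With $b(x)=\max(0,x-3/2)$, the map
$$\Theta(x,y,t,p)=\big(x,\ y-b(x+p)+b(x),\ t+b(x+p),\ p\big)$$
is a PL symplectic homeomorphism of $\mathbb R^4$. Let $I=[-1/20,1/20]$. Map $F'\times I^2$ to $\mathbb R^4$ by the identity over $N_1$ and by $\Theta$ over $N_2$.

This is well defined, because $\Theta$ is the identity for $x\le7/5$, $p\in I$. It is also injective. Indeed, $\Theta$ preserves $x$ and changes $y$ by at most $1/20$, so a double point would lie near $(2,1)$, with $x\ge19/10$. There $\Theta$ raises $t$ by at least $7/20$, which takes it out of $I$. This embedding preserves the coordinate $p$ and the direction of the $t$-axis.

By (K1), we may identify $F$ with $F'$ by a PL homeomorphism with constant Jacobian $\mu>0$. Multiplying $p$ by $\mu$ as well, we multiply $\omega$ by $\mu$. For small $\delta$, the modified part of $\Pi_2$ is carried in this way into the interior of $F'\times I^2$, and then into $\mathbb R^4$, where it replaces the corresponding part of the hyperplane. This gives $\Pi$. Properties (i), (ii) and (iii) follow from Steps 2 and 3. ∎

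### 4.3 A polyhedral irrational ellipsoid

**Lemma.** *There is a regular polyhedral 3-sphere $M_0\subset\mathbb R^4$ with exactly two closed characteristics. Each of them contains a point near which $M_0$ is a hyperplane.*

*Proof.* Let $\ell(r)=\min(r,1)$. Let $\mathcal P$ be the PL plane obtained from $\{(s,r):r\ge0,\ 0\le s\le\ell(r)\}$ by identifying $(0,r)$ with $(\ell(r),r)$, with area form $ds\wedge dr$. For $r\ge1$ we have $s\in\mathbb R/\mathbb Z$. Put $d(s)=2\operatorname{dist}(s,\mathbb Z)\in[0,1]$.

Let $\nu=\sqrt2$. Define $M_0\subset\mathcal P\times\mathcal P$ as the union of the two sets
$$\{r_2>1,\ \ \nu\max(r_1,d(s_2))+r_2=5\},$$
$$\{r_1>1,\ \ \nu r_1+\max(r_2,d(s_1))=5\}.$$
Where $r_1,r_2>1$, both equations reduce to $\nu r_1+r_2=5$. The parts $r_1\le2$ and $r_1\ge2$ of $M_0$ are solid tori, and the meridian of each is a longitude of the other. So $M_0$ is a PL 3-sphere.

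With $(t,p)=(s_2,r_2)$, the first set is an open part of the graph of $H=5-\nu\max(r_1,d(t))$. This Hamiltonian generates the isotopy
$$(s,r)\mapsto\big(s+a(t,r)\bmod\ell(r),\ r\big),\qquad a(t,r)=\nu\int_0^t\mathbf 1_{\{d(t')<r\}}\,dt' .$$
The isotopy is PL, because $a$ is PL and $a(t,0)=0$. Hence the first set is regular.

Since $a(1,r)=\nu\ell(r)$, the return map rotates each circle $r_1=\text{const}>0$ by an irrational fraction of its length. The only closed leaf in the first set is thus $r_1=0$. The second set is treated in the same way, with $1/\nu$ in place of $\nu$.

By (K1), the disc $\{r\le10\}\subset\mathcal P$ has a PL embedding in $\mathbb R^2$ which preserves the area form. The product of two copies of it embeds $M_0$ in $\mathbb R^4$.

Near a point with $r_1=0$ and $s_2\ne0$, the hypersurface $M_0$ is the product of an open subset of the first plane and a polygonal curve in the second. Away from the corners of this curve, it is a hyperplane. The same holds along the other closed leaf. ∎

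### 4.4 End of the proof of the Theorem

By a homothety, the modified part of $\Pi$ can be made as small as we like.

For (i), choose on each closed characteristic of $M_0$ a point as in the Lemma in 4.3. Take affine symplectic coordinates near this point in which $M_0$ is $\{p=0\}$. Replace a small piece of $M_0$ by a copy of $\Pi$, placed so that the closed characteristic arrives along a trapped line. The result is a regular polyhedral hypersurface, PL homeomorphic to $M_0$.

Suppose that it has a closed leaf. This leaf is not contained in a plug, by property (ii) in 4.2. By property (iii), it crosses each plug that it enters and then resumes its original course. It therefore coincides, outside the plugs, with a closed leaf of $M_0$. But both of these are now trapped, a contradiction.

For (ii), start with a foliation given by (K2), and choose disjoint flow boxes, one on each closed leaf. By property (i) in 4.2, the characteristic foliation of $\Pi$ can be regarded as a measured PL foliation of $\mathbb R^3$ which is the standard vertical one outside a compact set. Insert a small copy of it in each flow box, so that the closed leaf is trapped. The manifold is unchanged, and the same argument shows that no closed leaf remains. ∎
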